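\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{theorem}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theorembodyfont{\rmfamily}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Aut}{{\mathrm{Aut}}}
\newcommand{\GL}{{\mathrm{GL}}}
\newcommand{\PGL}{{\mathrm{PGL}}}
\newcommand{\SL}{{\mathrm{SL}}}
\newcommand{\Alt}{{\mathrm{Alt}}}
\newcommand{\calf}{{\mathcal F}}
\newcommand{\cala}{{\mathcal A}}
\newcommand{\calc}{{\mathcal C}}
\newcommand{\cald}{{\mathcal D}}
\newcommand{\calt}{{\mathcal T}}
\newcommand{\fmax}{\calf_S^{\,\mathrm{max}}}
\newcommand{\Fp}{{\mathbb F}_p}

\newenvironment{proof}{\begin{trivlist}\item[\hskip\labelsep
\emph{Proof.}]}{\hfill$\Box$\end{trivlist}}

\title{Finite quotients of groups realising fusion systems}
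\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Leary and Stancu realised each fusion system on a group $S$ of order
$n=p^k$ by a group with a free normal subgroup of index dividing $n!$.
For every prime $p$ and every $k\geq 60$ we find the best possible
bound on this index: it is exactly $n!$ for odd $p$, and exactly
$n!/2$ for $p=2$. We also show that the free normal subgroup can be
chosen so that the finite quotient induces precisely the given fusion
system and has order $\exp(n^{O(k)})$. This is optimal up to the
implied constant.
\end{abstract}

\section{Introduction}

Fix a prime $p$. All $p$-groups in this paper are finite. Leary and
Stancu~\cite{ls} proved that any fusion system $\calf$ on a $p$-group
$S$ comes from conjugation in a discrete group $G$, all of whose
finite subgroups are conjugate into $S$. Their theorem also says how
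far $G$ is from being free: it has a free normal subgroup $N$ of index
dividing $|S|!$. Two questions remain. What is the smallest bound
that could replace $|S|!$? And since the quotient $G/N$ usually
induces more fusion on $S$ than $G$ does, how large must the index be
if no new fusion is to appear?

We answer the first question exactly when $|S|=p^k$ with $k\geq 60$.
For $p=2$ the bound can be halved, and no further improvement is
possible for any prime, whichever realising group is used. For the
second question we show that the least sufficient index $M$
satisfies, in the worst case,
$$\frac{k^2}{12}-O(1)\ \leq\ \log_p\log_2 M\ \leq\ \frac{3k^2}{2}+5k.$$
We also show that all the extra fusion in $G/N$ disappears when $N$ is
replaced by $[N,N]N^p$, and we give an exponential lower bound for a
family of saturated fusion systems. The lower bounds depend on the
classification of finite simple groups; the upper bounds do not.

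Robinson~\cite{rob} independently realised all saturated fusion
systems by amalgams. The work closest to ours is that of Park, who
showed that every saturated fusion system~\cite{park1}, and later
every fusion system~\cite{park3}, is induced by a finite wreath
product in which $S$ need not be a Sylow subgroup. The existence of
some finite quotient of $G$ with no new fusion follows from his
theorem. In~\cite{park2} he found the smallest groups that his method
gives for certain systems on groups of order $p^3$. Our upper bound
for $M$ is a quantitative form of his construction. We know of no
earlier general estimate for $M$, nor of comparable lower bounds for
either question.

\section{Definitions and results}

A \emph{fusion system} on a $p$-group $S$ is a category $\calf$ with
the subgroups of $S$ as objects and certain injective homomorphisms as
morphisms. It must contain all maps given by conjugation in $S$, and
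along with any $\phi:P\to S$ it must contain the isomorphism
$P\to\phi(P)$ and its inverse. The largest fusion system, consisting
of all injective homomorphisms, is written $\fmax$. For any group
$H\geq S$, let $\calf_S(H)$ be the fusion system of all maps between
subgroups of $S$ that are induced by conjugation in $H$. The symmetric
and alternating groups of degree $m$ are written $\Sigma_m$ and
$\Alt_m$.

Our starting point is the following result.

\begin{theorem}[Leary--Stancu~\cite{ls}]\label{ls}
Let $\calf$ be generated by finitely many morphisms $\phi_i:P_i\to S$,
and put
$$G=\langle\, S,\ t_i \mid t_i^{-1}ut_i=\phi_i(u)
\text{ for all $i$ and all } u\in P_i\,\rangle .$$
Then $G$ contains $S$, each finite subgroup of $G$ is conjugate into
$S$, and $\calf_S(G)=\calf$. Some free normal subgroup of $G$ has
index dividing $|S|!$.
\end{theorem}

We call any such $G$ a \emph{Leary--Stancu group} for $\calf$. As
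explained in~\cite{ls}, it acts on a tree $\calt$, preserving an
orientation of the edges, and the vertex stabilizers are the
conjugates of $S$. So a normal subgroup of $G$ is free if and only if
it meets $S$ trivially.

A \emph{host} for $\calf$ is a finite group $H\geq S$ with
$\calf\subseteq\calf_S(H)$. The host is \emph{exact} if
$\calf=\calf_S(H)$. If $\Gamma\geq S$ is any group with
$\calf_S(\Gamma)=\calf$, and $N$ is a normal subgroup of finite index
with $N\cap S=1$, then $\Gamma/N$ is a host. Hence a lower bound for
the orders of hosts applies to every realisation of $\calf$.
The bound in Theorem~\ref{ls} arises because the regular
representation makes $\Sigma_{|S|}$ a host for $\fmax$~\cite{ls}.

\begin{theorem}\label{sharp}
Let $n=p^k$ with $k\geq 60$. Put $b(n)=n!$ if $p$ is odd, and
$b(n)=n!/2$ if $p=2$.
\begin{enumerate}
\item[(a)] Every Leary--Stancu group for a fusion system on a group of
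order $n$ has a free normal subgroup of index at most $b(n)$.
\item[(b)] There is a group $S$ of order $n$ for which every host for
$\fmax$ has order at least $b(n)$. In particular, if
$\calf_S(\Gamma)=\fmax$, then every torsion-free normal subgroup of
$\Gamma$ has index at least $b(n)$.
\end{enumerate}
\end{theorem}

\begin{remark}
Some restriction on $k$ is needed, since for $k\leq2$ the group
$S\rtimes\Aut(S)$ is a host for $\fmax$. We do not claim that $60$ is
the least threshold. The factorial is entirely the cost of normality:
the regular action of $S$ extends to $G$, and a point stabilizer is a
free subgroup of index $n$.
\end{remark}

\begin{theorem}\label{exact}
Let $\calf$ be a fusion system on a group $S$ of order $p^k>1$, and
let $G$ be a Leary--Stancu group for $\calf$.
\begin{enumerate}
\item[(a)] For every free normal subgroup $N$ of finite index in $G$,
the group $G/[N,N]N^p$ is an exact host for $\calf$.
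\item[(b)] There is a free normal subgroup $N$ such that $G/N$ is an
exact host for $\calf$ and embeds in $S\wr\Sigma_m$, where
$m=p^{3k(k+1)/2}$. In particular,
$$\log_2|G:N|\leq p^{3k^2/2+5k}.$$
\end{enumerate}
\end{theorem}

\begin{theorem}\label{count}
There is an absolute constant $c>0$ with the following property. For
every $p$ and every $k\geq4$, there is a fusion system on $(C_p)^k$
all of whose exact hosts $H$ satisfy
$\log_2|H|\geq c\,p^{(k^2-1)/12}$.
\end{theorem}

\begin{remark}
By Theorem~\ref{exact}(a), every fusion system on $S$ has an exact
host with an elementary abelian normal $p$-subgroup whose quotient
embeds in $\Sigma_{|S|}$. This gives a proof of Park's
theorem~\cite{park3} that uses no bisets. By Theorem~\ref{count},
exact hosts cannot always be found among permutation groups of degree
polynomial in $|S|$. We have not been able to close the gap between
the constants $1/12$ and $3/2$.
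\end{remark}

\section{Saturated fusion systems}

One might hope for far smaller hosts when $\calf$ is saturated, in the
sense of~\cite{blo}. We do not know the optimal bound in this case,
but it is still at least exponential in a power of $|S|$.

We need only one fact about saturation. Let $p\geq5$, and let $A$ be
the additive group of quadratic forms in $x,y$ over $\Fp$. Let $u$ act
on $A$ by $x\mapsto x$, $y\mapsto y+x$, and put
$S=A\rtimes\langle u\rangle$. This group has order $p^4$, and its
centre is generated by $z=x^2$. Put $R=\langle u,z\rangle\cong(C_p)^2$.
Clelland and Parker~\cite{cp} (see also~\cite{gpsv}) constructed a
saturated fusion system $\calf$ on $S$ in which $\Aut_\calf(A)$ is
irreducible on $A$ and $\Aut_\calf(R)$ contains $\SL_2(p)$.

\begin{theorem}\label{sat}
Every host $H$ for this saturated fusion system satisfies
$\log_2|H|\geq 2^{-32}|S|^{1/2}$.
\end{theorem}

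A subgroup is \emph{strongly closed} in a fusion system if it contains
all images of its elements under morphisms. Such a subgroup is normal.
In the system above, a non-trivial strongly closed subgroup contains
$z$, hence contains $A$ and $R$, and so equals $S$.

\section{Examples}

The first example supplies the groups for Theorem~\ref{sharp}(b), and
the second supplies the fusion systems for Theorem~\ref{count}.

\begin{example}\label{egmain}
Let $M$ be the additive group of the ring
$\Fp[x_1,x_2,x_3]/(x_1^2,x_2^2,x_3^2)$, so that $M\cong(C_p)^8$. Let
$B=\langle b_1,b_2,b_3\rangle\cong(C_p)^3$ act on $M$, with $b_i$
acting as multiplication by $1+x_i$. Put $Q=M\rtimes B$ and
$z=x_1x_2x_3\in M$. The action of $B$ is faithful, with fixed subgroup
$\langle z\rangle$, so $\langle z\rangle$ is the centre of $Q$. Also
$z\in[Q,Q]$. For $k\geq12$, put
$$E=(C_p)^{k-11},\qquad S=Q\times E,\qquad Z=\langle z\rangle\times E.$$
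Then $|S|=p^k$, and $Z$ is a central elementary abelian subgroup of
rank $k-10$. Let $\cala$ be the set of elementary abelian subgroups of
$S$ that contain $Z$. Each element of order $p$ lies in a member of
$\cala$.

The elements of order $p$ generate $S$ and are all conjugate in
$\fmax$. Hence $1$ and $S$ are the only strongly closed subgroups.
\end{example}

\begin{example}\label{egmany}
Let $S=(C_p)^k$ with $k\geq4$, and let $d=\lfloor k/2\rfloor$. For a
set $\calc$ of subgroups of order $p^d$, let $\calf_\calc$ be
generated by all automorphisms of all members of $\calc$. A subgroup
of order $p^d$ has a non-trivial automorphism in $\calf_\calc$ if and
only if it lies in $\calc$. There are at least $p^{d(k-d)}$ subgroups
of order $p^d$, so $S$ carries at least $2^{p^{(k^2-1)/4}}$ distinct
fusion systems.
\end{example}

\section{Proofs}

We begin with the upper bounds.

\begin{lemma}\label{quot}
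Let $G$ be a Leary--Stancu group for $\calf$ and let $H$ be a host.
Then $G$ has a free normal subgroup $N$ such that $G/N$ embeds in $H$.
If $H$ is exact, then so is $G/N$.
\end{lemma}

\begin{proof}
Extend the inclusion of $S$ in $H$ to $G$ by sending each $t_i$ to an
element that induces $\phi_i$. The kernel $N$ meets $S$ trivially, and
$\calf\subseteq\calf_S(G/N)\subseteq\calf_S(H)$.
\end{proof}

\begin{proof} (of Theorem~\ref{exact}(a).)
We use an argument of Smith-theory type. Put $N^*=[N,N]N^p$. Since $N$
is finitely generated, $N^*$ is a free normal subgroup of finite index
in $G$. The group $N$ acts freely on $\calt$. Consider the graphs
$Y=N\backslash\calt$ and $Y^*=N^*\backslash\calt$. We have
$N/N^*=H_1(Y;\Fp)\subseteq C_1(Y;\Fp)$, so every closed path in $Y^*$
projects to the zero chain in $C_1(Y;\Fp)$.

Let $\phi:P\to S$ lie in $\calf_S(G/N^*)$, and choose $g\in G$ with
$g^{-1}ug\in N^*\phi(u)$ for all $u\in P$. Let $v$ be a vertex of
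$\calt$ with stabilizer $S$. Then $P$ fixes the images of $v$ and $gv$
in $Y^*$. Join these images by a path $\gamma$, and let
$c\in C_1(Y;\Fp)$ be its projection. For $u\in P$, the paths $u\gamma$
and $\gamma$ have the same ends, and so $uc=c$.

Write $c=c'+c''$, where $c'$ is the part supported on edges fixed by
$P$. The chain $c''$ is a linear combination of sums over orbits of
length divisible by $p$, so $\partial c''$ has coefficient zero at
every fixed vertex. Both $\partial c$ and $\partial c'$ are supported
on fixed vertices. Hence $\partial c'=\partial c$, and the images of
$v$ and $gv$ are joined by a path in the fixed subgraph $Y^P$.

Lift that path to $\calt$, starting at $v$. By uniqueness of lifts,
$P$ fixes its final vertex, which is $wgv$ for some $w\in N$. For
$u\in P$, the element $(wg)^{-1}u(wg)$ therefore lies in $S$. It is
congruent to $\phi(u)$ modulo $N$, and so it equals $\phi(u)$. Thus
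$\phi$ lies in $\calf_S(G)=\calf$.
\end{proof}

The next proof follows Park~\cite{park1,park3} in passing from an
$S\times S$-set to a wreath product. The method of adding orbits by
downward induction goes back to Broto, Levi and Oliver~\cite{blo}, and
congruences for fixed points were used in a similar way by
Reeh~\cite{reeh}. What we add is a choice of the numbers of fixed
points that works for every $\calf$ and controls the size of the set.

\begin{proof} (of Theorem~\ref{exact}(b).)
For a homomorphism $\psi:P\to S$ with $P\leq S$, write
$\Delta(\psi)=\{(u,\psi(u)):u\in P\}$. Let $\cald$ be the set of all
$\Delta(\psi)$ with $\psi$ in $\calf$. It is closed under passage to
subgroups and under conjugation in $S\times S$. Define
$$f_0=p^{2k},\qquad f_i=p^{k+i}f_{i-1}\quad(1\leq i\leq k).$$
Starting from $\Omega_{-1}=\emptyset$, we construct finite
$S\times S$-sets $\Omega_i$, for $0\leq i\leq k$, such that:
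\begin{enumerate}
\item each point stabilizer lies in $\cald$ and has order at least
$p^{k-i}$;
\item if $D\in\cald$ has order $p^{k-j}$ with $j\leq i$, then
$|\Omega_i^D|=f_j$.
\end{enumerate}

Suppose that $\Omega_{i-1}$ is given, and let $D\in\cald$ have order
$p^{k-i}$. We claim that $|\Omega_{i-1}^D|$ is at most $f_i$ and is
divisible by the order of $W=N_{S\times S}(D)/D$. This is clear for
$i=0$. For $i>0$, any point fixed by $D$ is fixed by some $D'\in\cald$
containing $D$ with index $p$. There are at most
$|S\times S:D|=p^{k+i}$ such $D'$, and each fixes $f_{i-1}$ points.
This gives the inequality. Next, the number of points of
$\Omega_{i-1}^D$ fixed by a non-identity element of $W$ is either $0$
or some $f_j$, and so is divisible by $|W|$. The orbit-counting
formula now gives the divisibility.

For one $D$ from each conjugacy class of members of $\cald$ of order
$p^{k-i}$, adjoin $(f_i-|\Omega_{i-1}^D|)/|W|$ copies of
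$(S\times S)/D$. Each copy has $|W|$ points fixed by $D$, and none
fixed by any subgroup of order at least $|D|$ that is not conjugate to
$D$. This produces $\Omega_i$.

Put $\Omega=\Omega_k$. Both factors of $S\times S$ act freely on
$\Omega$, with $f_k/p^k=m$ orbits. The group $H$ of permutations
commuting with the second factor is isomorphic to $S\wr\Sigma_m$, and
the first factor embeds $S$ in $H$. For an injective homomorphism
$\phi:P\to S$, let ${}^\phi\Omega$ denote $\Omega$ with
$(u,s)\in P\times S$ acting as $(\phi(u),s)$. Then $\phi$ lies in
$\calf_S(H)$ if and only if ${}^\phi\Omega\cong\Omega$ as
$P\times S$-sets, that is, if and only if every subgroup of
$P\times S$ fixes equally many points in the two sets.

A subgroup meeting $1\times S$ non-trivially fixes no point of either
set. Any other subgroup has the form $\Delta(\psi)$, and its fixed
points in ${}^\phi\Omega$ are those of $\Delta(\psi\phi^{-1})$ in
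$\Omega$. If $\phi$ is in $\calf$, then $\psi$ is in $\calf$ exactly
when $\psi\phi^{-1}$ is, and the two numbers agree. If $\phi$ is not
in $\calf$, then $\Delta(\phi)$ has fixed points in ${}^\phi\Omega$
but none in $\Omega$. So $H$ is an exact host, and Lemma~\ref{quot}
applies. Finally,
$\log_2|H|\leq m\log_2(p^km)\leq 4k^2pm\leq p^{3k^2/2+5k}$.
\end{proof}

\begin{proof} (of Theorem~\ref{sharp}(a).)
For odd $p$ this is contained in Theorem~\ref{ls}. Let $p=2$. By
Lemma~\ref{quot}, it is enough to find a host for $\fmax$ of order at
most $n!/2$.

Suppose first that $S$ has a normal subgroup $U\cong C_2\times C_2$,
and let $\Omega$ be the regular $S$-set. Translations of a non-cyclic
$2$-group are even permutations, so $S\leq\Alt_n$. We show that
$\Alt_n$ is a host.

By an orientation of $\Omega$ we mean an ordering, up to even
permutations. Given a non-cyclic proper subgroup $P<S$, choose an
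ordering of $P$ and orbit representatives $\omega_1,\ldots,\omega_j$,
and list $\Omega$ as $P\omega_1,\ldots,P\omega_j$. The resulting
orientation $o(P)$ does not depend on the choices. Indeed, reordering
$P$ is an even change because $j$ is even, exchanging two orbits is
even because $|P|$ is even, and changing a representative amounts to a
translation of $P$.

If $P\leq P'<S$, then ordering $P'$ by cosets of $P$ shows that
$o(P)=o(P')$. Now $P$ contains a subgroup $P_0$ isomorphic to
$C_2\times C_2$ or $Q_8$, and $|P_0U|\leq32<n$. Hence
$$o(P)=o(P_0)=o(P_0U)=o(U).$$
A permutation that conjugates one non-cyclic proper subgroup of $S$
onto another therefore preserves $o(U)$, and is even. This covers
permutations that normalize $S$, since they conjugate $U$ onto such a
subgroup. Every morphism $P\to S$ is induced by some permutation, and
we have shown that this permutation is even if $P$ is not cyclic. If
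$P\neq1$ is cyclic, then a generator acting on just one orbit is an
odd permutation centralizing $P$, and can be used to correct the sign.

If there is no such $U$, then $S$ is cyclic, dihedral, semidihedral or
generalized quaternion \cite[Theorem~5.4.10]{gor}. For cyclic $S$, use
$S\rtimes\Aut(S)$. In the other cases let $C$ be the cyclic subgroup
of index two; it contains all elements of order at least $8$. The
field $F$ with $3^n$ elements admits a faithful character
$C\to F^\times$. Induce it to a representation $\theta$ of $S$, and
embed $S$ in $\GL_3(F)$ by $\rho=\theta\oplus(\det\theta)^{-1}$. Each
involution then has eigenvalues $1,-1,-1$, and each element of order
four has eigenvalues $1,\pm\sqrt{-1}$.

Let $\phi:P\to S$ be injective. Since $C$ is cyclic, there is an odd
$e$ such that $\phi(u)=u^e$ for all $u\in P$ of order at least $8$.
Thus $\rho(\phi(u))$ and $\rho(u)^e$ have the same eigenvalues for
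every $u\in P$. The Frobenius map and the inverse transpose generate a
group $L$ of $2n$ automorphisms of $\GL_3(F)$. Every odd number is
congruent to some $\pm3^j$ modulo $n$, so there is $\beta\in L$ for
which $\rho\phi$ and $\beta\rho|_P$ have the same Brauer character.
These representations are semisimple, and hence equivalent. So
$\GL_3(F)\rtimes L$ is a host, of order less than
$2n\cdot3^{9n}<n!/2$.
\end{proof}

We turn to the lower bounds.

\begin{proof} (of Theorem~\ref{count}.)
By~\cite{pyber}, there is an absolute constant $c_1$ such that for
$t\geq1$ there are at most $2^{c_1t^3}$ isomorphism types of groups of
order at most $2^t$. Each admits at most $2^{t^2}$ embeddings of
$(C_p)^k$, because there are none unless $k\leq t$. So at most
$2^{(c_1+1)t^3}$ fusion systems on $(C_p)^k$ have an exact host of
order at most $2^t$. If all of them do, then Example~\ref{egmany}
gives $(c_1+1)t^3\geq p^{(k^2-1)/4}$.
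\end{proof}

For a field $K$, call a $KS$-module $V$ \emph{$\calf$-stable} if for
each $\phi:P\to S$ in $\calf$, the actions of $P$ on $V$ through
$\phi$ and through the inclusion are isomorphic. Write $J(P)$ for the
augmentation ideal of $KP$.

\begin{lemma}\label{minimal}
Suppose that $S$ is non-abelian and that $1$ and $S$ are the only
strongly closed subgroups for $\calf$. Let $H$ be a host of least
order. Then $S$ lies in a normal subgroup $N\cong T^m$ of $H$, with
$T$ non-abelian simple, and one of the following holds.
\begin{enumerate}
\item[(i)] $T=\Alt_d$ with $d\geq7$. The natural action of $N$ on a
set $X$ of $md$ points extends to $H$, and $|X|\leq\log_2|H|$.
\item[(ii)] There are an algebraically closed field $K$ and
homomorphisms $\sigma_i:S\to\PGL_d(K)$, for $i\in I$, whose kernels
intersect trivially, such that
$$|I|\,d^2\leq2^{30}\log_2|H|.$$
For each $\phi:P\to S$ in $\calf$ there is a permutation $\pi$ of $I$
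such that $\sigma_i\phi$ is conjugate to $\sigma_{\pi(i)}|_P$ for all
$i$.
\end{enumerate}
If $K$ has characteristic $p$ in case~(ii), then each $\sigma_i$ comes
from a $KS$-module $V_i$ of dimension $d$, and $\bigoplus_iV_i$ is
faithful and $\calf$-stable.
\end{lemma}

\begin{proof}
Let $N$ be a minimal normal subgroup of $H$. Then $N\cap S$ is
strongly closed. It is non-trivial, since otherwise $H/N$ would be a
smaller host. So $S\leq N$, and $N\cong T^m$ with $T$ non-abelian
simple. Conjugation maps $H$ to $\Aut(N)=\Aut(T)\wr\Sigma_m$. If
$T=\Alt_d$ with $d\geq7$, then $\Aut(T)=\Sigma_d$ and $|T|\geq2^d$,
which gives~(i).

Otherwise take $\sigma:T\to\PGL_d(K)$ and $t$ from
Proposition~\ref{simple} in the appendix. Consider the composites of a
projection $N\to T$, an automorphism of $T$, and $\sigma$. These fall
into $mt$ conjugacy classes, which $H$ permutes. Restricting one
representative of each class to $S$ gives~(ii). In characteristic $p$
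the group $K^\times$ is uniquely $p$-divisible, so each projective
representation of a $p$-group has a unique linear lift. The last
assertion follows.
\end{proof}

Representations in characteristic $p$ are the main difficulty, since a
large $p$-group can act faithfully in small dimension. The group $Q$
was chosen so that stability rules this out. In the next two lemmas
the notation is that of Example~\ref{egmain}, and $K$ has
characteristic $p$.

\begin{lemma}\label{cubic}
Let $W$ be a $KQ$-module that is annihilated by $(g-1)(h-1)$ whenever
$\langle g,h\rangle\cong C_p\times C_p$. Then $z$ acts trivially on
$W$.
\end{lemma}

\begin{proof}
Write $M$ additively, and let $1+\lambda(u)$ be the operator by which
$u\in M$ acts on $W$. By hypothesis,
$\lambda(u+v)=\lambda(u)+\lambda(v)$ if $u$ and $v$ are linearly
independent. The same equation follows for dependent $u$ and $v$, on
expanding $\lambda(u+v+w)$ in two ways with $w$ outside their span.

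For $\epsilon\in\{0,1\}^3$, put
$b^\epsilon=b_1^{\epsilon_1}b_2^{\epsilon_2}b_3^{\epsilon_3}$ and
$u_\epsilon=\prod_i(1+x_i)^{\epsilon_i}\in M$. Then
$$z=\sum_\epsilon(-1)^{3-\epsilon_1-\epsilon_2-\epsilon_3}u_\epsilon.$$
Applying the hypothesis to the $b_i$ and to their inverses, we find
$$\lambda(u_\epsilon)=b^\epsilon\lambda(u_0)(b^\epsilon)^{-1}
=\Bigl(1+\sum_i\epsilon_i(b_i-1)\Bigr)\,\lambda(u_0)\,
\Bigl(1+\sum_j\epsilon_j(b_j^{-1}-1)\Bigr).$$
Each term in the expansion involves at most two of the three
coordinates of $\epsilon$. So the alternating sum vanishes, and
$\lambda(z)=0$.
\end{proof}

\begin{lemma}\label{free}
Let $V$ be an $\fmax$-stable $KS$-module on which $z$ acts
non-trivially. In any decomposition $V=\bigoplus_iV_i$ into
submodules, some $V_i$ has dimension at least $|Z|=p^{k-10}$.
\end{lemma}

\begin{proof}
By stability, the annihilator of $V$ in $KA$ is invariant under
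$\Aut(A)$ for every $A\leq S$. Let $\ell\geq1$ be the largest integer
such that $J(A)^\ell V\neq0$ for some $A\in\cala$.

Since $Z$ is central, $W=J(Z)^{\ell-1}V$ is a submodule. If $g,h\in Q$
generate $C_p\times C_p$, then $\langle g,h\rangle Z\in\cala$, and so
$(g-1)(h-1)W=0$ by the maximality of $\ell$. Lemma~\ref{cubic} shows
that $(z-1)J(Z)^{\ell-1}$ annihilates $V$. Applying $\Aut(Z)$, we
obtain
\begin{equation}\label{kill}
J(Z)^\ell\, V=0.
\end{equation}

Choose $A\in\cala$ with $J(A)^\ell V\neq0$, and a basis
$g_1,\ldots,g_a$ of $A$ whose first $r=k-10$ members form a basis of
$Z$. With $y_i=g_i-1$ we have
$KA=K[y_1,\ldots,y_a]/(y_1^p,\ldots,y_a^p)$. By a monomial we mean one
with all exponents less than $p$. The monomials of degree $\ell$ form
a basis of $J(A)^\ell/J(A)^{\ell+1}$. The elements of this quotient
that annihilate $V$ form a proper $\Aut(A)$-invariant subspace $L$.

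We claim that $L$ contains no monomial; the argument is the usual one
for truncated symmetric powers. Suppose that a monomial $\mu$ lies in
$L$, that $y_i$ occurs in it with exponent $e>0$, and that $j\neq i$.
For $s\in\Fp$, the automorphism $g_i\mapsto g_ig_j^s$ acts on the
quotient by $y_i\mapsto y_i+sy_j$. The image of $\mu$ is a polynomial
in $s$ of degree less than $p$, so by interpolation its linear
coefficient $e\mu y_j/y_i$ lies in $L$. Any monomial of degree $\ell$
can be reached from $\mu$ by such moves. This contradicts the fact
that $L$ is proper, and proves the claim.

By~(\ref{kill}), there can therefore be no monomial of degree $\ell$
in $y_1,\ldots,y_r$ alone. So $r(p-1)<\ell\leq a(p-1)$, and some
monomial of degree $\ell$ is divisible by $\nu=(y_1\cdots y_r)^{p-1}$.
By the claim, $\nu V\neq0$. Choose $v$ in some $V_i$ with
$\nu v\neq0$. Since $\nu$ spans the unique minimal ideal of $KZ$, the
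vector $v$ generates a free $KZ$-module.
\end{proof}

\begin{proof} (of Theorem~\ref{sharp}(b).)
Take $S$ from Example~\ref{egmain}, and let $H$ be a host for $\fmax$
of least order. Then $\log_2|H|\leq\log_2 n!\leq kp^{k+1}$. For
$k\geq60$ we have $2^{30}k<2^{3k/4-8}$, and so
\begin{equation}\label{small}
2^{30}\log_2|H|<p^{7k/4-7}\leq p^{2k-22}.
\end{equation}
We first show that case~(ii) of Lemma~\ref{minimal} would give
$|I|d^2\geq p^{7k/4-7}$, contrary to~(\ref{small}). If $K$ has
characteristic $p$, then $d^2\geq p^{2k-20}$ by Lemma~\ref{free},
which suffices.

Suppose that $K$ has some other characteristic. Let $A=M\times E$, an
elementary abelian group of rank $a=k-3$, and identify the $p$th roots
of unity in $K$ with $\Fp$. Taking commutators of lifts to $\GL_d(K)$
associates to each $\sigma_i$ an alternating form $\omega_i$ on $A$.
The set of these forms is invariant under $\Aut(A)$. In a suitable
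basis of the dual of $A$, a non-zero alternating form can be written
as $e_1\wedge e_2+\omega'$, where $\omega'$ involves only
$e_3,\ldots,e_a$. The substitutions $e_1\mapsto e_1+v$,
$e_2\mapsto e_2+w$, with $v,w\in\langle e_3,\ldots,e_a\rangle$, take
it to $p^{2(a-2)}$ distinct forms. So if some $\omega_i$ is non-zero,
then $|I|\geq p^{2k-10}$, which again suffices.

If every $\omega_i$ is zero, then each $\sigma_i(A)$ can be
diagonalized. The ratio of the $s$th and $t$th diagonal entries is a
character $\chi^i_{st}:A\to\Fp$. Let $\Theta$ be the set of all tuples
$$(\chi^i_{s_1t},\ldots,\chi^i_{s_7t}),\qquad
i\in I,\quad 1\leq s_1,\ldots,s_7,t\leq d.$$
This set is invariant under $\Aut(A)$, and $|\Theta|\leq|I|d^8$. Some
$\sigma_i$ is non-trivial on $z$, and is therefore injective on $Q$.
For this $i$ the group $\sigma_i(A)$ has rank at least $8$, so the
characters $\chi^i_{s1}$ span a space of dimension at least $8$. Hence
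$\Theta$ contains one linearly independent $7$-tuple, and so contains
them all. There are at least $p^{7(a-1)}$ of these. It follows that
$$|I|d^2\geq(|I|d^8)^{1/4}\geq p^{7k/4-7}.$$
This excludes case~(ii).

Thus case~(i) holds. Let $A\in\cala$ have rank $a$, so that
$a\geq k-10$. The set of stabilizers in $A$ of points of $X$ is
invariant under $\Aut(A)$. Suppose that one of them has index $p^j$,
where $2\leq j\leq a-1$. Then every subgroup of that index is the
stabilizer of the points in some $A$-orbit, and so
$$|X|\geq p^j\cdot p^{j(a-j)}\geq p^{2(a-1)}\geq p^{2k-22}.$$
This contradicts~(\ref{small}). Hence every non-trivial point
stabilizer in $A$ has index at most $p$.

Let $P$ be the stabilizer in $S$ of a point moved by $z$. If
$P\cap Z\neq1$, then $A=(P\cap A)\langle z\rangle$ for every
$A\in\cala$. These subgroups generate $S$, so
$S=P\times\langle z\rangle$, which is impossible because $z\in[S,S]$.
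Therefore $P\cap Z=1$. For every $A\in\cala$ the index of $P\cap A$ in
$A$ is now greater than $p$, and so $P\cap A=1$. Thus $P$ has no
element of order $p$, and $S$ has a regular orbit on $X$. This orbit
lies in an orbit of $N$, whence $d\geq n$ and $|H|\geq n!/2$. The
proof is complete for $p=2$.

Let $p$ be odd, and suppose that $|H|<n!$. Then $H=N=\Alt_n$, with $S$
acting regularly. Write $S=S_0\times C_p$, and let $\alpha$ be the
automorphism that fixes $S_0$ pointwise and acts on $C_p$ as a
generator of $\Aut(C_p)$. As a permutation of $S$, it is a product of
$n/p$ cycles of length $p-1$, and so it is odd. The centralizer of $S$
in $\Sigma_n$ has odd order $n$. Hence every permutation inducing
$\alpha$ by conjugation is odd, and $\Alt_n$ is not a host. This
contradiction shows that $|H|\geq n!$.
\end{proof}

\begin{proof} (of Theorem~\ref{sat}.)
We return to the notation of Section~3. Apply Lemma~\ref{minimal} to a
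host $H$ of least order. In case~(i), the group $\Alt_d$ has
non-abelian Sylow $p$-subgroups, so $\log_2|H|\geq d\geq p^2$. In
case~(ii) it is enough to prove that $|I|d^2\geq p^2/4$, so we may
assume that $d<p/2$. The kernel of $\SL_d(K)\to\PGL_d(K)$ then has
order prime to $p$, and each $\sigma_i$ lifts to a linear
representation. In characteristic other than $p$ these would be sums
of one-dimensional representations, and $S$ would be abelian. So $K$
has characteristic $p$. Let $V=\bigoplus_iV_i$.

Since $J(S)^dV=0$, the usual series define operators $\log g$ on $V$,
for $g\in S$, with $\exp(\log g)=g$. The map $\log$ is additive on
abelian subgroups. Put $\xi=\log u$, $\zeta=\log z$ and
$\eta=\log(y^2)$. By stability, $\xi$ and $\zeta$ are similar. Let
$\ell$ be the largest integer with $\zeta^\ell\neq0$, so that
$1\leq\ell<p/2$. For all $s\in\Fp$,
$$\exp(s\xi)\,\eta^\ell\exp(-s\xi)
=\bigl(\eta+2s\log(xy)+s^2\zeta\bigr)^\ell.$$
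Both sides are polynomials in $s$ of degree at most $2\ell<p$. The
coefficients of $s^{2\ell}$ give
$$\zeta^\ell=(-1)^\ell(\ell!)^{-2}\,\xi^\ell\eta^\ell\xi^\ell.$$
Since $\xi^\ell$ and $\zeta^\ell$ have equal rank, they must have the
same kernel $V'$ and the same image $V''$. Stability under the
automorphism $u\mapsto uz^s$, $z\mapsto z$ of $R$ shows that
$(\xi+s\zeta)^\ell$ also has kernel $V'$ and image $V''$, for each
$s\in\Fp$. By interpolation, $(a\xi+b\zeta)^\ell$ induces a map
$V/V'\to V''$ for all $a,b\in K$.

The determinant of this map, in fixed bases, is a non-zero form in
$a,b$ of degree $\ell\dim V''>0$. This degree is at most $\dim V$,
because $\zeta$ has $\dim V''$ Jordan blocks of size $\ell+1$. The
zeros of the form in the projective line over $K$ are the points at
which the rank of $(a\xi+b\zeta)^\ell$ drops. They form a non-empty
set that contains no $\Fp$-rational point and, by stability, is
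invariant under $\SL_2(p)$. The upper triangular matrices in
$\SL_2(p)$ give $p(p-1)/2$ affine maps, which act freely on
$K\setminus\Fp$. Hence $|I|d=\dim V\geq p(p-1)/2\geq p^2/4$.
\end{proof}

\section{Appendix: finite simple groups}

Here we derive the consequence of the classification that was used in
Lemma~\ref{minimal}. The orders and automorphisms of the groups of Lie
type may be found in \cite[Chapter~2]{gls}, and the data for the other
groups in~\cite{atlas}.

\begin{proposition}\label{simple}
Let $T$ be a non-abelian finite simple group that is not alternating
of degree at least $7$. There are an algebraically closed field $K$
and an embedding $\sigma:T\to\PGL_d(K)$ such that the maps
$\sigma\alpha$, for $\alpha\in\Aut(T)$, fall into $t$ conjugacy
classes, where $td^2\leq2^{30}\log_2|T|$.
\end{proposition}

\begin{proof}
Suppose that $T$ is of Lie type; this includes $\Alt_5$ and $\Alt_6$.
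Let its field parameter $q$ be the $f$th power of a prime. Use the
natural module if $T$ is classical, and the adjoint module otherwise.
In each case the projective representation extends to the group of
inner-diagonal automorphisms, which has index at most $6f$ in
$\Aut(T)$. So $t\leq6f$.

If $T$ is classical, and the ambient algebraic group has rank $l$,
then $d\leq3l$ and $|T|\geq q^{l(l+1)/2}$. Thus
$td^2\leq54fl^2\leq108\log_2|T|$. For the remaining groups of Lie
type, $d\leq248$ and $|T|\geq2^f$, so $td^2\leq2^{19}\log_2|T|$.

The Tits group and each sporadic group other than the Monster have
outer automorphism group of order at most two, and a faithful complex
representation of degree less than $2^{14}$. For these,
$td^2<2^{29}$. For the Monster we may take $t=1$ and
$d=196883<2^{18}$, while $\log_2|T|>2^7$.
\end{proof}

\end{document}
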